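\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyl}{\mathcal{C}}

\begin{document}

\title[Trudinger-Moser inequalities for the Aharonov-Bohm field]{A short proof of the Trudinger-Moser and Hardy-Trudinger-Moser inequalities for the Aharonov-Bohm magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Yang proved sharp Trudinger-Moser and Hardy-Trudinger-Moser inequalities for the Aharonov-Bohm magnetic field by means of heat kernel estimates and rearrangements. We deduce both, in the full range of parameters and with the sharp constant $4\pi$, from Moser's inequality on a disc. On each small disc, the Riesz representation theorem splits a function into a part that vanishes on the boundary and a part that is bounded in the interior. The Dirichlet energy saved by the first part pays for the supremum of the second. An average over all discs completes the proof.
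\end{abstract}

\maketitle

\section{Introduction}

Hardy's inequality
\[
\int_{\R^n}|\nabla u|^2dx\geq\Big(\frac{n-2}{2}\Big)^2\int_{\R^n}\frac{|u|^2}{|x|^2}dx
\]
has no counterpart with a positive constant in the plane, unless a magnetic field is present. Consider the Aharonov-Bohm potential and its gradient,
\[
\mathbf{A}=\frac{a}{|x|^2}(x_2,-x_1),\qquad \nabla_{\mathbf A}=\nabla+i\mathbf{A}.
\]
Up to a change of gauge and complex conjugation, $0\leq a\leq\frac12$. For such $a$, Laptev and Weidl \cite{lw} obtained
\[
\int_{\R^2}|\nabla_{\mathbf A}u|^2dx\geq a^2\int_{\R^2}\frac{|u|^2}{|x|^2}dx,\qquad u\in C_0^\infty(\R^2\setminus\{0\}).
\]
For $\lambda>-a^2$ and $p>2$, Bonheure, Dolbeault, Esteban, Laptev and Loss \cite{bdell} studied the best constant $\mu_p(\lambda)$ in
\begin{equation}\label{HS}
\int_{\R^2}\Big(|\nabla_{\mathbf A}u|^2+\lambda\frac{|u|^2}{|x|^2}\Big)dx\geq\mu_p(\lambda)\Big(\int_{\R^2}\frac{|u|^p}{|x|^2}dx\Big)^{2/p},
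\end{equation}
where by density one may again take $u\in C_0^\infty(\R^2\setminus\{0\})$. The limit $p\to\infty$ leads to exponential integrability, for which the model is the following theorem of Moser \cite{mo}.

\begin{theorem}[Moser]\label{moser}
There is an absolute constant $c_0\geq 1$ such that $\int_B e^{4\pi f^2}dx\leq c_0|B|$ for every disc $B\subset\R^2$ and every real $f\in H_0^1(B)$ with $\int_B|\nabla f|^2dx\leq1$.
\end{theorem}

Our purpose is to give a short proof of the endpoint version of \eqref{HS}, which is the main theorem of Lu and Yang \cite{ly}. Functions are complex-valued unless stated otherwise.

\begin{theorem}[Lu-Yang]\label{main}
For $0\leq a\leq\frac12$ and $\lambda>-a^2$ there is a constant $C=C(a,\lambda)$ such that every $u\in C_0^\infty(\R^2\setminus\{0\})$ with
\[
\int_{\R^2}\Big(|\nabla_{\mathbf A}u|^2+\lambda\frac{|u|^2}{|x|^2}\Big)dx\leq1
\qquad\text{satisfies}\qquad
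\int_{\R^2}\frac{e^{4\pi|u|^2}-1}{|x|^2}dx\leq C.
\]
This fails if $4\pi$ is replaced by a larger number.
\end{theorem}

\begin{remark}
Some input of the strength of Theorem \ref{moser} is unavoidable. Indeed, take $a>0$, $\lambda=0$ and $u=e^{ia\arg x}f$, with $f$ supported in a disc away from the origin. Then Theorem \ref{main} gives back Moser's inequality.
\end{remark}

We also recover the two other results of \cite{ly}. The first describes the constants in \eqref{HS} for large $p$.

\begin{corollary}[Lu-Yang]\label{cor}
For $a$ and $\lambda$ as above, $p\,\mu_p(\lambda)\to8\pi e$ as $p\to\infty$.
\end{corollary}

The second allows a critical Hardy term to be subtracted on the unit disc $\mathbb B^2$.

\begin{theorem}[Lu-Yang]\label{hardy}
For $0\leq a\leq\frac12$ and $\lambda>-a^2$ there is a constant $C=C(a,\lambda)$ such that every $u\in C_0^\infty(\mathbb B^2\setminus\{0\})$ with
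\[
\int_{\mathbb B^2}\Big(|\nabla_{\mathbf A}u|^2+\lambda\frac{|u|^2}{|x|^2}-\frac{|u|^2}{4|x|^2\ln^2|x|}\Big)dx\leq1
\]
satisfies
\[
\int_{\mathbb B^2}\frac{e^{4\pi|u|^2}-1}{|x|^2}dx\leq C.
\]
Here too $4\pi$ cannot be increased.
\end{theorem}

The proof in \cite{ly} passes to a cylinder, introduces an auxiliary operator on the circle and estimates its heat kernel by Poisson summation. It then bounds the kernel of an inverse square root and applies O'Neil's lemma, an Adams-type argument and the level set method of Lam and Lu \cite{ll}. Theorem \ref{hardy} requires further computations with Bessel and hypergeometric functions. X.~Wang \cite{wang} extended both theorems to singular weights, also using heat kernels and level sets. Without a magnetic field, inequalities with a negative potential go back to Adimurthi and Druet \cite{ad}, Wang and Ye \cite{wy} and Tintarev \cite{ti}.

When the potential is negative, the Dirichlet energy of $|u|$ can exceed $1$, so the diamagnetic inequality does not bring us within reach of Theorem \ref{moser}. Multiplying by a cutoff function does not cure this. Instead, on a disc $B$ we write $u=v+h$, where $v\in H^1_0(B)$ solves a linear equation. Expanding a square and applying an interior estimate give
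\[
\int_B\big|\nabla|v|\big|^2+c\sup_{B'}|h|^2\leq1
\]
on the concentric disc $B'$ of half the radius. This is exactly what is needed to apply Moser's inequality to $v$ with no loss in the exponent. One lemma of this kind yields both theorems, and none of the kernel estimates or rearrangement arguments of \cite{ly} is needed.

Several ingredients are borrowed. The passage to the cylinder and the use of Moser's test functions are as in \cite{ly}. Splitting off the solution of a Dirichlet problem on a disc is familiar from Brezis and Merle \cite{bm}. Trading an energy deficit for a bounded additive term appears in Ruf \cite{ruf} and in \cite{ll}. Summing local bounds proportional to the local energy is the method of Adimurthi and Tintarev \cite{at} and Y.~Yang \cite{yy}; see also \cite{lilu}. The lift to three dimensions in Lemma \ref{coer} is a standard device for Hardy-Sobolev-Maz'ya inequalities; see \cite{maz,bfl}. What we add is the particular splitting \eqref{riesz} and its energy inequality \eqref{budget}.

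Section 2 fixes the notation and records a few elementary facts. Section 3 contains the local lemma and the proofs of Theorem \ref{main} and Corollary \ref{cor}. Theorem \ref{hardy} is proved in Section 4.

\section{Notations and preliminaries}

Fix $0\leq a\leq\frac12$ and $\lambda>-a^2$. We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $a$ and $\lambda$.

\subsection{The cylinder}
Let $\Cyl=\R\times\mathbb S^1$ be the flat cylinder, with points $z=(w,\theta)$ and measure $dz=dw\,d\theta$. Put $\Cyl_+=(0,\infty)\times\mathbb S^1$ and
\[
\nabla_a=(\partial_w,\partial_\theta-ia),\qquad\Delta_a=\partial_w^2+(\partial_\theta-ia)^2.
\]
For an open set $\Omega\subset\Cyl$ and a real $W\in L^\infty_{\rm loc}(\Omega)$, define
\[
Q(f,g)=\int_\Omega\big(\nabla_af\cdot\overline{\nabla_ag}+Wf\bar g\big)dz,\qquad Q(f)=Q(f,f),
\]
on the space $H_c^1(\Omega)$ of $H^1$ functions with compact support in $\Omega$.

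Under the substitution $x=e^{-w}(\cos\theta,\sin\theta)$ we have $|x|^{-2}dx=dz$ and $|\nabla_{\mathbf A}u|^2dx=|\nabla_au|^2dz$. Both theorems therefore assert that $Q(u)\leq1$ implies $\int_\Omega(e^{4\pi|u|^2}-1)dz\lesssim1$, where
\begin{align}
\Omega&=\Cyl, & W&=\lambda &&\text{in Theorem \ref{main}},\label{case1}\\
\Omega&=\Cyl_+, & W&=\lambda-\frac1{4w^2} &&\text{in Theorem \ref{hardy}}.\label{case2}
\end{align}

Let $C_0=1+(1+|\lambda|)/(a^2+\lambda)$. For $n\in\mathbb Z$ we have $(n-a)^2\geq a^2$, and hence $(n-a)^2+1\leq C_0((n-a)^2+\lambda)$. By Parseval's identity,
\begin{equation}\label{circle}
\int_{\mathbb S^1}\big(|(\partial_\theta-ia)f|^2+|f|^2\big)d\theta\leq C_0\int_{\mathbb S^1}\big(|(\partial_\theta-ia)f|^2+\lambda|f|^2\big)d\theta .
\end{equation}

\subsection{Two estimates on a disc}
Let $B=B(z,r)\subset\Cyl$ be an open disc of radius $r\leq1$, let $B'=B(z,r/2)$, and let $\|\cdot\|$ be the norm of $L^2(B)$. The disc is Euclidean and carries a smooth branch of $\theta$, for which
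\[
\nabla_a(e^{ia\theta}f)=e^{ia\theta}\nabla f,\qquad\Delta_a(e^{ia\theta}f)=e^{ia\theta}\Delta f.
\]
In particular $|\nabla|v||\leq|\nabla_av|$, and Theorem \ref{moser} gives
\begin{equation}\label{M}
\int_B\exp\Big(\frac{4\pi|v|^2}{\|\nabla_av\|^2}\Big)dz\leq\pi c_0r^2,\qquad v\in H_0^1(B).
\end{equation}
If $v=0$, the quotient is read as $0$.

Next, there is an absolute constant $c_1$ such that, for $h\in H^1(B)$ with $\Delta_ah\in L^2(B)$,
\begin{equation}\label{E}
\sup_{B'}|h|^2\leq c_1\big(r^{-2}\|h\|^2+r^2\|\Delta_ah\|^2\big).
\end{equation}
Indeed, by the change of gauge above and scaling, we may take $a=0$ and $r=1$. The potential $P(\zeta)=\frac1{2\pi}\int_B\ln|\zeta-\eta|\,\Delta h(\eta)\,d\eta$ is bounded on $B$ by $C\|\Delta h\|$, by the Cauchy-Schwarz inequality. The function $h-P$ is harmonic, so the mean value property bounds it on $B'$ by $C\|h-P\|$.

\section{Proof of Theorem \ref{main}}

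The following lemma is the main step.

\begin{lemma}\label{local}
Let $B$ be a disc of radius $r\leq1$ with $\overline B\subset\Omega$. Suppose that, for some $K\geq1$,
\begin{equation}\label{hyp}
|W|\leq Kr^{-2}\ \text{ on }B,\qquad \int_B|f|^2dz\leq Kr^2Q(f)\ \text{ for all }f\in H_c^1(\Omega).
\end{equation}
Then every $u\in H_c^1(\Omega)$ with $Q(u)\leq1$ satisfies
\begin{equation}\label{loc}
\int_{B'}(e^{4\pi|u|^2}-1)dz\leq C_K\int_B\big(r^2|\nabla_au|^2+|u|^2\big)dz,
\end{equation}
where $C_K$ depends only on $K$.
\end{lemma}

\begin{proof}
Put $M=Kr^{-2}$ and $N(f)=\|\nabla_af\|^2+M\|f\|^2$. Since $|W|\leq M$ on $B$, we have $|Q(u,\phi)|^2\leq N(u)N(\phi)$ for $\phi\in H_0^1(B)$, extended by zero. The Riesz representation theorem gives $v\in H_0^1(B)$ with $N(v)\leq N(u)$ and
\begin{equation}\label{riesz}
\int_B\big(\nabla_av\cdot\overline{\nabla_a\phi}+Mv\bar\phi\big)dz=Q(u,\phi)\qquad\text{for all }\phi\in H_0^1(B).
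\end{equation}
Let $h=u-v\in H_c^1(\Omega)$. Since $Q(u,v)=N(v)$ and $Q(v)\leq N(v)$,
\[
Q(h)=Q(u)-2N(v)+Q(v)\leq1-N(v).
\]
Set $s=\|\nabla_av\|^2$ and $t=(\|v\|^2+\|h\|^2)/(Kr^2)$. By \eqref{hyp}, and because $1/(Kr^2)\leq M$,
\begin{equation}\label{budget}
s+t\leq N(v)+Q(h)\leq1.
\end{equation}

Equation \eqref{riesz} says that $\Delta_ah=Wu-Mv=Wh+(W-M)v$ in $B$. Hence $\|\Delta_ah\|^2\leq5M^2(\|h\|^2+\|v\|^2)$, and \eqref{E} gives
\[
\sup_{B'}|h|^2\leq Lt,\qquad L=6c_1K^3.
\]
By the Cauchy-Schwarz inequality,
\[
|u|^2\leq\big(|v|+\sqrt{Lt}\,\big)^2\leq(s+t)\Big(\frac{|v|^2}{s}+L\Big)\qquad\text{on }B'.
\]
By convexity, $e^{\tau X}-1\leq\tau e^X$ for $0\leq\tau\leq1$. We use this with $\tau=s+t$, as \eqref{budget} permits, and then apply \eqref{M}:
\[
\int_{B'}(e^{4\pi|u|^2}-1)dz\leq(s+t)e^{4\pi L}\int_Be^{4\pi|v|^2/s}dz\leq\pi c_0e^{4\pi L}r^2(s+t).
\]
Finally, $\|h\|^2\leq2\|u\|^2+2\|v\|^2$ gives $s+t\leq3N(v)+2N(u)\leq5N(u)$, and $r^2N(u)\leq K\int_B(r^2|\nabla_au|^2+|u|^2)dz$. This proves \eqref{loc}.
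\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q$ be given by \eqref{case1}. By \eqref{circle},
\[
\int_\Cyl\big(|\nabla_af|^2+|f|^2\big)dz\leq C_0Q(f),\qquad f\in H^1_c(\Cyl).
\]
So \eqref{hyp} holds on every disc of radius $1$, with $K=\max\{C_0,|\lambda|\}$. Let $Q(u)\leq1$ and integrate \eqref{loc} over all centres of such discs. Fubini's theorem gives
\[
\frac\pi4\int_\Cyl(e^{4\pi|u|^2}-1)dz\leq\pi C_K\int_\Cyl\big(|\nabla_au|^2+|u|^2\big)dz\leq\pi C_KC_0,
\]
which is the required bound.

For sharpness, let $z_0=(2,0)$ and $k>0$, and consider Moser's functions
\[
u_k=e^{ia\theta}m_k,\qquad m_k(z)=\min\Big\{k,\ \ln^+\frac1{|z-z_0|}\Big\},
\]
supported in the closed unit disc about $z_0$. As $k\to\infty$,
\begin{equation}\label{test}
Q(u_k)=\int\big(|\nabla m_k|^2+Wm_k^2\big)dz=2\pi k+O(1),
\end{equation}
while $|u_k|=k$ on a disc of area $\pi e^{-2k}$. For $\beta>4\pi$ it follows that
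\[
\int\big(e^{\beta|u_k|^2/Q(u_k)}-1\big)dz\geq\pi e^{-2k}\big(e^{\beta k/(2\pi)+O(1)}-1\big)\longrightarrow\infty.
\]
A uniform bound for smooth functions would extend to $u_k/\sqrt{Q(u_k)}$ by mollification and Fatou's lemma, so there is none.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $q\geq e$ and $X\geq0$ we have $X^q\leq2(q/e)^q(e^X-1)$. This is clear for $X\leq1$, and for $X\geq1$ it follows from $X^qe^{-X}\leq(q/e)^q$. Take $q=p/2$ and $X=4\pi|u|^2$, where $Q(u)=1$. Theorem \ref{main} gives
\[
\|u\|_{L^p(\Cyl)}^2\leq(2C)^{2/p}\frac{p}{8\pi e},
\]
so $\liminf_{p\to\infty}p\,\mu_p(\lambda)\geq8\pi e$. In the other direction, \eqref{test} with $k=p/4$ gives
\[
p\,\mu_p(\lambda)\leq\frac{p\,(2\pi k+O(1))}{k^2(\pi e^{-2k})^{2/p}}\longrightarrow8\pi e.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{hardy}}

Now let $Q$ be given by \eqref{case2}. We apply Lemma \ref{local} on discs that shrink near the boundary. For $z=(w,\theta)\in\Cyl_+$ put
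\[
\rho(z)=\tfrac12\min\{w,1\},\qquad B_z=B(z,\rho(z)).
\]

\begin{lemma}\label{coer}
For $f\in H_c^1(\Cyl_+)$ and $z\in\Cyl_+$,
\[
\int_{\Cyl_+}\big(\rho^2|\nabla_af|^2+|f|^2\big)\lesssim Q(f),\qquad\int_{B_z}|f|^2\lesssim\rho(z)^2Q(f).
\]
\end{lemma}

\begin{proof}
An integration by parts gives
\[
\int_0^\infty\Big(|\partial_wf|^2-\frac{|f|^2}{4w^2}\Big)dw=\int_0^\infty\Big|\partial_wf-\frac f{2w}\Big|^2dw.
\]
Together with \eqref{circle}, this yields
\begin{equation}\label{ground}
\int_{\Cyl_+}\Big(\Big|\partial_wf-\frac f{2w}\Big|^2+|(\partial_\theta-ia)f|^2+|f|^2\Big)dw\,d\theta\leq C_0Q(f).
\end{equation}
The first estimate follows, since $\rho\leq\frac12$ and $\rho\leq\frac w2$. So does the second when $\rho(z)=\frac12$.

Suppose that $\rho(z)<\frac12$. On the slab $S=\R^2\times(0,2\pi)$ define
\[
G(y,\theta)=|y|^{-1/2}e^{-ia\theta}f(|y|,\theta).
\]
In polar coordinates, $\|G\|_{H^1(S)}^2$ is $2\pi$ times the left side of \eqref{ground}. The three-dimensional Sobolev inequality $\|G\|_{L^6(S)}\leq C\|G\|_{H^1(S)}$ (see \cite[Theorem 4.12]{af}) therefore gives
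\[
\Big(\int_{\Cyl_+}w^{-2}|f|^6\Big)^{1/3}\lesssim Q(f).
\]
Since $w\leq3\rho(z)$ on $B_z$, H\"older's inequality gives
\[
\int_{B_z}|f|^2\leq\Big(\int_{B_z}w\Big)^{2/3}\Big(\int_{B_z}w^{-2}|f|^6\Big)^{1/3}\lesssim\rho(z)^2Q(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
On $\overline{B_z}$ we have $w\geq\rho(z)$, so $|W|\leq(|\lambda|+1)\rho(z)^{-2}$. By this and Lemma \ref{coer}, \eqref{hyp} holds on every $B_z$, with $K$ independent of $z$. The function $\rho$ is $\frac12$-Lipschitz, so
\begin{equation}\label{slow}
\tfrac12\rho(z)\leq\rho(\zeta)\leq\tfrac32\rho(z)\qquad\text{for }\zeta\in B_z.
\end{equation}
If $Q(u)\leq1$, Lemma \ref{local} now gives
\[
\int_{B_z'}(e^{4\pi|u|^2}-1)\,d\zeta\lesssim\int_{B_z}\big(\rho^2|\nabla_au|^2+|u|^2\big)\,d\zeta .
\]
We integrate this against $\rho(z)^{-2}dz$ over $\Cyl_+$. For fixed $\zeta$, the Lipschitz bound shows that
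\[
B\big(\zeta,\tfrac13\rho(\zeta)\big)\subset\{z:\zeta\in B_z'\}\subset\{z:\zeta\in B_z\}\subset B\big(\zeta,2\rho(\zeta)\big).
\]
By \eqref{slow}, the integral of $\rho(z)^{-2}$ over each of the two middle sets lies between two positive absolute constants. Fubini's theorem and Lemma \ref{coer} thus give
\[
\int_{\Cyl_+}(e^{4\pi|u|^2}-1)\lesssim\int_{\Cyl_+}\big(\rho^2|\nabla_au|^2+|u|^2\big)\lesssim Q(u)\leq1.
\]

The functions $u_k$ of Section 3 are supported in $\{w\geq1\}$, where $W$ is bounded. Hence \eqref{test} remains valid, and the same computation shows that $4\pi$ is sharp.
\end{proof}

\end{document}
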